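\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Dpr}{\mathcal{D}'}
\newcommand{\WF}{W\!F}
\newcommand{\WFpol}{W\!F_{pol}}
\newcommand{\nslash}{\slashed{\nabla}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\bf A short derivation of the singularity structure of Hadamard
two point functions of the free Dirac field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kratzert's theorem gives the wave front set and the polarization set
  of the two point function of a Hadamard state of the free Dirac
  field on a globally hyperbolic spacetime. We derive both directly
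  from the Hadamard form. Away from the diagonal this form is a
  differential operator applied to a single scalar distribution, so
  the polarization is the principal symbol of that operator.
  Propagation of singularities then reaches the diagonal and distant
  points. The proof needs no deformation of the spacetime, no
  calculation on Minkowski spacetime, and no previous result on the
  wave front sets of Hadamard states or propagators.
\end{abstract}

\section{Introduction}

The physical states of a free quantum field on a curved spacetime are
selected by the Hadamard condition, which prescribes the short distance
singularity of the two point function \cite{kay_wald}. For the scalar
field, Radzikowski \cite{radzikowski} translated this condition into a
statement about the wave front set. The two point function of the Dirac
field is a matrix, and one can also ask in which matrix direction it is
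most singular. This information is held by Dencker's polarization set
\cite{dencker}. Kratzert \cite{kratzert}, building on unpublished work
of Radzikowski, proved that the wave front set is the same as for the
scalar field, and that the polarization over a singular covector $\xi$
is $\slashed{\xi}$ times the parallel transport of spinors.

His proof starts from the known wave front set of the scalar Minkowski
vacuum and finds the flat polarization by a calculation in the Clifford
algebra. It then deforms the given spacetime into one with a flat
region \cite{fnw,koehler}, uses the preservation of the Hadamard form
under Cauchy evolution, and computes Dencker's connection for the Dirac
operator in order to carry the flat result back. Hollands
\cite{hollands} takes the wave front set as the definition of a
Hadamard state and propagates with the spinorial wave operator, but he
also relies on the deformation and on the flat calculation. Sahlmann
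and Verch \cite{sahlmann_verch} prove that the Hadamard form is
equivalent to the wave front set condition for vector-valued fields;
see also \cite{sanders}. More recently, Fewster \cite{fewster} has
computed the polarization sets of the Green operators of all normally
hyperbolic operators. To get Kratzert's theorem from this, one still
has to compare the two point function microlocally with the propagator,
and to deal with the fact that the Dirac operator is characteristic
exactly at the singular points.

The proof given here rests on one observation. On the light cone, away
from its vertex, the squared geodesic distance $\sigma$ is a
coordinate, and $1/\sigma$ is the derivative of $\ln\sigma$. Up to a
smooth term, the whole matrix two point function is therefore a
differential operator applied to the \emph{scalar} distribution
$\ln(\sigma\mp i0)$. The polarization of such a distribution is the
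principal symbol of the operator, and this gives the upper and the
lower bound at once. The vertex of the cone needs no separate analysis,
because one of the two points can be moved away from the other along
its null geodesic.

The remaining ideas are borrowed. Working near a Cauchy surface and
propagating from there is Radzikowski's strategy. Like the earlier
proofs, we quote Dencker's general propagation theorem, and we follow
Hollands in applying it to the wave operator in each variable.
Covectors with one vanishing half need a separate argument, as Sahlmann
and Verch noticed. For these we adapt an argument that Khavkine and
Moretti \cite{khavkine_moretti} give for the scalar field and attribute
to Pinamonti.

Section~2 fixes the setting and Section~3 collects the microlocal
tools. The theorem is stated and proved in Section~4, and Section~5
comments on the scope of the method.

\section{The Dirac field on curved spacetime}

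\subsection{Geometric notions}

Let $(\Mf,g)$ be a four-dimensional globally hyperbolic spacetime of
signature $(+---)$, with Dirac spinor bundle $D\Mf$ and dual bundle
$D^*\Mf$. Vectors and covectors are identified by $g$, and
$\overline V{}^+_x$ is the closed forward cone at $x$. A Cauchy surface
$\Sigma$ is a smooth spacelike hypersurface which every inextendible
causal curve meets exactly once. We write $J^\pm$ and $I^\pm$ for the
causal and chronological future and past, and $J=J^+\cup J^-$.

We use the following standard consequences of global hyperbolicity
\cite{bgp,oneill}. The causal relation is closed. No causal curve
passes twice through a point, and no future or past inextendible one
stays in a compact set. The sets $J^+(y)\cap J^-(x)$ are compact. For
compact $K$, the sets $J^\pm(K)$ are closed and the sets
$J^\pm(K)\cap J^\mp(\Sigma)$ are compact.

We write $(x,\xi)\sim(y,\eta)$ if $\xi\neq0$ is null and the affinely
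parametrized geodesic with tangent $\xi$ at $x$ passes through $y$ with
tangent $\eta$. This includes the case $(x,\xi)=(y,\eta)$. Parallel
transport along the geodesic under consideration is denoted
$\Pi(x,y):D_y\Mf\to D_x\Mf$, and we regard every element of
$D_x\Mf\otimes D_y^*\Mf$ as a linear map $D_y\Mf\to D_x\Mf$. Put
$\slashed{\xi}=\xi_\mu\gamma^\mu$. Since
$\{\slashed{\xi},\gamma^\mu\}=2\xi^\mu\Eins$, this matrix is nonzero
for $\xi\ne0$. Since $\nabla\gamma=0$,
\begin{equation}\label{eq_parallel}
  \slashed{\xi}\,\Pi(x,y)=\Pi(x,y)\,\slashed{\eta}
  \qquad\text{if }(x,\xi)\sim(y,\eta).
\end{equation}

\subsection{The field equation}

Let $Q=-i\nslash+m$ be the Dirac operator on spinors, and
$Q^t=i\nslash+m$ its transpose on cospinors. By Lichnerowicz's
identity, both $P=(i\nslash+m)Q$ and $P'=(-i\nslash+m)Q^t$ have the
form
\begin{equation}\label{eq_lich}
  g^{\mu\nu}\nabla_\mu\nabla_\nu+\text{terms of order zero}.
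\end{equation}
The operator $Q$ has retarded and advanced propagators \cite{dimock}.
They are two-sided inverses of $Q$ on test sections, and their kernels
$S_{ret}(x,y)$ and $S_{adv}(x,y)$ are supported where $x\in J^+(y)$ and
$x\in J^-(y)$, respectively. We set $S=S_{ret}-S_{adv}$ and identify
operators with their kernels.

The two point function $\omega^+(x,y)=\omega(\psi(x)\overline\psi(y))$
of a state $\omega$ is a distribution in
$\Dpr(\Mf\times\Mf,D\Mf\boxtimes D^*\Mf)$ with
$Q_x\omega^+=Q^t_y\omega^+=0$. In particular,
\begin{equation}\label{eq_bisolution}
  P_x\omega^+=P'_y\omega^+=0 .
\end{equation}

\subsection{Hadamard states}

For $x,y$ in a convex normal neighbourhood $U$, let $c:[0,1]\to U$ be
the geodesic from $y$ to $x$. With a smooth time function $T$,
increasing towards the future, put
\[
  \sigma=-g(\dot c,\dot c),\qquad t=T(x)-T(y),\qquad
  \sigma_\epsilon=\sigma-2i\epsilon t+\epsilon^2 .
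\]
A state is a Hadamard state if $\omega^+=(i\nslash_x+m)\tilde\omega$,
where $\tilde\omega$ has the Hadamard form in a causal normal
neighbourhood of some Cauchy surface $\Sigma$
\cite{koehler,kratzert,sahlmann_verch}. We need only the following two
parts of this definition.

\begin{itemize}
\item[(H1)] $\omega^+$ is smooth near every pair of distinct points of
  $\Sigma$.
\item[(H2)] Every point of $\Sigma$ has a convex normal neighbourhood
  $U$ such that on $U\times U$, up to a smooth term,
  \begin{equation}\label{eq_hadamard}
    \omega^+=\frac1{4\pi^2}\,(i\nslash_x+m)\lim_{\epsilon\downarrow0}
    \left(\frac{\tilde u}{\sigma_\epsilon}
    +\tilde v\ln\sigma_\epsilon\right).
  \end{equation}
  Here $\tilde v$ is a smooth bispinor, $\tilde u=u\,\Pi$ with a smooth
  scalar function $u>0$, and the logarithm is cut along the negative
  real axis.
\end{itemize}

The coefficient $\tilde u$ is the usual solution of Hadamard's first
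transport equation, $u$ being the square root of the van Vleck
determinant. The definition is often phrased with truncations of a
formal series $\sum_j\tilde v_j\sigma^j$ and remainders of increasing
differentiability. To obtain (H2) from that version, take for
$\tilde v$ a Borel sum of the series \cite[Theorem~1.2.6]{hoermander}
and note that $\sigma^{n+1}\lim_\epsilon\ln\sigma_\epsilon$ is of class
$C^n$.

Our Fourier transform has the kernel $e^{-i\langle\xi,x\rangle}$. The
sign of $i\epsilon$ is chosen so that positive frequencies lie in the
forward cone, as in \cite{kratzert}. Reversing either sign merely
exchanges the forward and backward cones in what follows.

\section{Microlocal analysis}

Theorems~\ref{thm_comp} and~\ref{thm_dencker} are general results
quoted from the literature. The other two theorems of this section are
short consequences of Theorem~\ref{thm_dencker}.

\subsection{The wave front set}

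We use the elementary properties of the wave front set $\WF(f)$ from
\cite[Chapter~8]{hoermander}. For a vector-valued distribution it is
the union of the wave front sets of the components.

\begin{example}
  Let $\kappa=\pm1$. The derivative of $\ln(s-i\kappa0)\in\Dpr(\R)$ is
  $(s-i\kappa0)^{-1}$, whose Fourier transform is
  $2\pi i\kappa\,\theta(-\kappa\tau)$. Both distributions therefore
  have the wave front set $\{(0,\tau)\,|\,\kappa\tau<0\}$. A real
  function $\sigma$ with $d\sigma\ne0$ can be used as a coordinate, so
  \begin{equation}\label{eq_wf_log}
    \WF\bigl(\ln(\sigma-i\kappa0)\bigr)=
    \bigl\{(z,-\kappa\lambda\,d\sigma(z))\,\big|\,
    \sigma(z)=0,\ \lambda>0\bigr\}.
  \end{equation}
\end{example}

\begin{defi}
  A one-sided singularity of a kernel is a point $(x,y;\xi,\eta)$ of
  its wave front set with $\xi=0$ or $\eta=0$.
\end{defi}

The following is a special case of \cite[Theorem~8.2.14]{hoermander}.

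\begin{thm}\label{thm_comp}
  Let $K_1\in\Dpr(X\times Y)$ and $K_2\in\Dpr(Y\times Z)$ have no
  one-sided singularities, and let the projection $\supp K_2\to Z$ be
  proper. Then the composition $K_1\circ K_2$ is defined and has no
  one-sided singularities.
\end{thm}

\subsection{The polarization set}

\begin{defi}
  Let $F\in\Dpr(X,\C^N)$ and $\rho\in T^*X\setminus\mathbf 0$. The
  space $\Pol_\rho(F)\subset\C^N$ is the intersection of the kernels of
  $a(\rho)$, where $a$ runs through the principal symbols of all
  $1\times N$ systems $A$ of properly supported classical
  pseudo-differential operators of order zero for which $AF$ is smooth.
  The polarization set is
  $\WFpol(F)=\{(\rho;w)\,|\,w\in\Pol_\rho(F)\}$.
\end{defi}

This notion is local and is not affected by adding a smooth function
to $F$. By part~(b) of the next theorem it makes sense in vector
bundles.

\begin{thm}[Dencker \cite{dencker}]\label{thm_dencker}
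  Let $F\in\Dpr(X,\C^N)$, and let $E$ be an $N\times N$ system of
  differential operators of order $k$ with symbol $e_k+e_{k-1}+\dots$
  in local coordinates $(z,\zeta)$.
  \begin{itemize}
  \item[(a)] $\Pol_\rho(F)\ne\{0\}$ if and only if $\rho\in\WF(F)$.
  \item[(b)] If $e_k(\rho)$ is invertible, then
    $\Pol_\rho(EF)=e_k(\rho)\Pol_\rho(F)$.
  \item[(c)] Let $e_k=q\Eins$ with $q$ real. Let $\rho(\tau)$ be an
    integral curve of the Hamiltonian vector field of $q$ on which
    $q=0$ and $\partial_\zeta q\neq0$, and which does not meet
    $\WF(EF)$. Then the spaces $\Pol_{\rho(\tau)}(F)$ are carried onto
    each other by the solutions of
    \[
      \frac{dw}{d\tau}+ie^s w=0,\qquad
      e^s=e_{k-1}-\frac1{2i}\sum_\mu
      \frac{\partial^2q}{\partial z^\mu\partial\zeta_\mu}\,\Eins .
    \]
  \end{itemize}
\end{thm}

When all components of $F$ are obtained from one scalar distribution,
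the polarization can be read off.

\begin{thm}\label{thm_column}
  Let $f\in\Dpr(X)$ be scalar, and let $B$ be an $N\times1$ system of
  differential operators of order $k$ with principal symbol $b$. If
  $\rho\in\WF(f)$ and $b(\rho)\ne0$, then
  $\Pol_\rho(Bf)=\C\,b(\rho)$.
\end{thm}

\begin{proof}
  Complete $b(\rho)$ to a basis of $\C^N$ by vectors $w_2,\dots,w_N$,
  and choose a scalar differential operator $R$ of order $k$ whose
  principal symbol is nonzero at $\rho$. The square system $E$ with
  columns $B,w_2R,\dots,w_NR$ has an invertible principal symbol at
  $\rho$, and $Bf=EF$ for $F=(f,0,\dots,0)$. By definition
  $\Pol_\rho(F)$ is contained in $\C\,(1,0,\dots,0)$, and by
  Theorem~\ref{thm_dencker}(a) it is not zero. Now apply
  Theorem~\ref{thm_dencker}(b).
\end{proof}

Let $\rho=(x,y;\xi,-\eta)\in T^*(\Mf\times\Mf)\setminus\mathbf0$. If
$\xi$ is null and nonzero, \emph{moving $x$} means sliding $(x,\xi)$
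along its geodesic to some $(x',\xi')\sim(x,\xi)$, with $(y,\eta)$ held
fixed. Moving $y$ is defined in the same way. The next statement is
known \cite{hollands,fewster}; we include its short proof.

\begin{thm}\label{thm_move}
  Let $F\in\Dpr(\Mf\times\Mf,D\Mf\boxtimes D^*\Mf)$, and let
  $\rho=(x,y;\xi,-\eta)$ lie outside $\WF(P_xF)$, with $\xi\neq0$. If
  $\xi$ is not null, then $\rho\notin\WF(F)$. If $\xi$ is null and
  moving $x$ to $x'$ takes $\rho$ to $\rho'$ without meeting
  $\WF(P_xF)$, then
  \[
    \Pol_{\rho'}(F)=\Pi(x',x)\Pol_\rho(F).
  \]
  The same holds for the second variable and $P'_y$, with
  $\Pol_{\rho'}(F)=\Pol_\rho(F)\,\Pi(y,y')$.
\end{thm}

\begin{proof}
  Write $\nabla_\mu=\partial_\mu+A_\mu$ in a local spinor frame. By
  (\ref{eq_lich}), the operator $P_x$ on $\Mf\times\Mf$ has the
  principal symbol $q\Eins$ with $q=-\xi_\mu\xi^\mu$, and its first
  order symbol is $2i\xi^\mu A_\mu$ plus a scalar. The first claim
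  follows from Theorem~\ref{thm_dencker}(a),(b). The Hamiltonian flow
  of $q$ fixes $(y,\eta)$ and is the geodesic flow in $(x,\xi)$, with
  $\dot x^\mu=-2\xi^\mu$. So the equation in
  Theorem~\ref{thm_dencker}(c) reads
  $\dot w+\dot x^\mu A_\mu w=\alpha w$ with a scalar function $\alpha$.
  Its solutions are nonvanishing scalar multiples of parallel sections.
  For $P'_y$ the calculation is the same with the dual connection.
\end{proof}

\section{Singularity structure of the two point function}

The result to be proved is the main theorem of \cite{kratzert}.

\begin{thm}\label{thm_main}
  Let $\omega^+$ be the two point function of a Hadamard state of the
  free Dirac field on a globally hyperbolic spacetime. Then
  $\WF(\omega^+)$ equals
  \[
    \mathcal C=\bigl\{(x,y;\xi,-\eta)\,\big|\,
    (x,\xi)\sim(y,\eta),\ \xi\in\overline V{}^+_x\bigr\},
  \]
  and the fibre of $\WFpol(\omega^+)$ over $\rho=(x,y;\xi,-\eta)$ is
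  \begin{equation}\label{eq_main}
    \Pol_\rho(\omega^+)=
    \begin{cases}
      \C\,\slashed{\xi}\,\Pi(x,y), & \rho\in\mathcal C,\\
      \{0\}, & \rho\notin\mathcal C.
    \end{cases}
  \end{equation}
\end{thm}

In \cite{kratzert} the first line of (\ref{eq_main}) is written as
$(\Eins\otimes\mathcal J_\gamma(x,y))w\in\C\,\slashed{\xi}$, where
$\mathcal J_\gamma$ is the parallel transport of cospinors. This is the
same condition, because
$(\Eins\otimes\mathcal J_\gamma(x,y))w=w\,\Pi(x,y)^{-1}$.

By Theorem~\ref{thm_dencker}(a) it suffices to prove (\ref{eq_main}).
We first treat nearby distinct points on a null geodesic, then reduce
every $\rho$ with $\xi,\eta\neq0$ to that case, and finally exclude
one-sided singularities.

\subsection{The light cone away from its vertex}

\begin{thm}\label{thm_local}
  Let $U$ be as in (H2), and let $x\neq y$ be joined by a null geodesic
  in $U$, with future directed tangents $(x,\xi_*)\sim(y,\eta_*)$. Over
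  $(x,y)$, the set $\WF(\omega^+)$ consists of the positive multiples
  of $(\xi_*,-\eta_*)$. At these points the polarization is
  $\C\,\slashed{\xi}_*\Pi(x,y)$.
\end{thm}

\begin{proof}
  Let $\kappa=\pm1$ be the sign of $t(x,y)$, so that $\kappa\dot c$ is
  future directed. By the Gauss lemma,
  $d\sigma=-2(\dot c(1),-\dot c(0))$. After a positive rescaling of
  $(\xi_*,\eta_*)$ we thus have
  \begin{equation}\label{eq_dsigma}
    -\kappa\,d\sigma(x,y)=(\xi_*,-\eta_*)\neq0 .
  \end{equation}
  We work in a small neighbourhood of $(x,y)$ on which $\kappa t>0$ and
  $\sigma+2t^2>0$, and on which there is a vector field $Y$ with
  $Y\sigma=1$. There
  $|\sigma_\epsilon|^2=\sigma^2+2\epsilon^2(\sigma+2t^2)+\epsilon^4
  \geq\sigma^2$. By dominated convergence, $\ln\sigma_\epsilon$ tends
  to $f=\ln(\sigma-i\kappa0)$ in $L^1_{loc}$, and consequently
  \[
    \frac1{\sigma_\epsilon}
    =\frac{Y\ln\sigma_\epsilon}{1-2i\epsilon\,Yt}\longrightarrow Yf
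  \]
  as distributions. Up to a smooth term, (\ref{eq_hadamard}) therefore
  says that
  \begin{equation}\label{eq_key}
    \omega^+=Bf,\qquad
    B=\frac1{4\pi^2}\,(i\nslash_x+m)\circ(\tilde u\,Y+\tilde v).
  \end{equation}
  Here $B$ is a second order differential operator from scalars to
  bispinors. In particular $\WF(\omega^+)\subset\WF(f)$. By
  (\ref{eq_wf_log}) and (\ref{eq_dsigma}), the part of $\WF(f)$ over
  $(x,y)$ is the ray through $(\xi_*,-\eta_*)$. At this covector the
  symbol of $Y$ is $-i\kappa$ and the principal symbol of $i\nslash_x$
  is $-\slashed{\xi}_*$. Hence the principal symbol of $B$ is
  \[
    \frac{i\kappa\,u(x,y)}{4\pi^2}\;\slashed{\xi}_*\Pi(x,y)\neq0 .
  \]
  Theorem~\ref{thm_column} gives the stated polarization on the ray.
  As it is not zero, the ray belongs to $\WF(\omega^+)$.
\end{proof}

\subsection{Arbitrary pairs of points}

We now prove (\ref{eq_main}) for $\xi\neq0$ and $\eta\neq0$. Because
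of (\ref{eq_bisolution}), Theorem~\ref{thm_move} applies to $\omega^+$
everywhere. If $\xi$ or $\eta$ is not null, both sides of
(\ref{eq_main}) vanish, so let both be null.

Moving $x$ or $y$ changes the left side of (\ref{eq_main}) by parallel
transport. It preserves $\mathcal C$ and its complement, and by
(\ref{eq_parallel}) it changes the right side in the same way. Thus
(\ref{eq_main}) holds after a move if and only if it held before, and
we may move both $x$ and $y$ onto $\Sigma$.

If now $x\neq y$, the left side vanishes by (H1). The right side
vanishes because no null geodesic meets $\Sigma$ twice.

If $x=y$, take $U$ from (H2) and move $x$ a short distance within $U$.
We are then in the situation of Theorem~\ref{thm_local}, and $\xi$ is a
real multiple of $\xi_*$. The geodesic passes through $y$ only once, so
$\rho\in\mathcal C$ exactly when $(\xi,\eta)$ is a positive multiple of
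$(\xi_*,\eta_*)$. Hence Theorem~\ref{thm_local} gives (\ref{eq_main}).

\subsection{One-sided singularities}

It remains to show that $\omega^+$ has no one-sided singularities.

\emph{There are none over $\Sigma\times\Sigma$.} At such a singularity
we would have $x=y$ by (H1), and the nonzero covector would be null by
Theorem~\ref{thm_move}. A short move of the point carrying this
covector would then contradict Theorem~\ref{thm_local}.

If one grants, as in \cite{kratzert}, that the Hadamard condition does
not depend on the Cauchy surface, the proof ends here: choose $\Sigma$
through the point whose covector vanishes, and move the other point
onto it. The next two steps, of which the second is adapted from
\cite{khavkine_moretti}, make that fact unnecessary.

\emph{$S$ has none.} The distributions $P_xS_{ret}$ and $P'_yS_{ret}$
are derivatives of $\delta(x,y)$. Their wave front sets contain only
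points $(x,x;\xi,-\xi)$, and these are not one-sided. By
Theorem~\ref{thm_move}, a one-sided singularity of $S_{ret}$ would
therefore persist along an entire null geodesic. But moving $x$ far
enough to the past, or $y$ far enough to the future, takes the moving
point out of the compact set $J^+(y)\cap J^-(x)$, and hence takes the
pair out of $\supp S_{ret}$. The argument for $S_{adv}$ is the time
reverse of this one.

\emph{$\omega^+$ has none.} Suppose $(x,y;\xi,0)\in\WF(\omega^+)$. Then
$\xi$ is null, and we may move $x$ onto $\Sigma$. Let $K$ be a compact
neighbourhood of $y$, with interior $K^\circ$. The one-sided
singularities form a closed conic set, so their base points form a
closed set, which misses $\Sigma\times\Sigma$. Hence there are an open
set $V\ni x$ and a relatively compact open set
$W\supset J(K)\cap\Sigma$ such that $\omega^+$ has no one-sided
singularities over $V\times W$.

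The open set $\mathcal N=W\cup(\Mf\setminus J(K))$ contains $\Sigma$.
Choose a partition of unity $\chi_++\chi_-=1$ with
$\supp\chi_\pm\subset I^\pm(\Sigma)\cup\mathcal N$. For a test spinor
$h$ supported in $K^\circ$, put
\[
  h'=\chi_-S_{ret}h+\chi_+S_{adv}h,\qquad\text{so that}\qquad
  Qh'=h-[Q,\chi_+]Sh .
\]
The support of $h'$ lies in the union of $\overline W$ and the two sets
$J^\pm(K)\cap J^\mp(\Sigma)$, so it is compact. The Dirac equation in
the second variable gives $\omega^+Qh'=0$, that is,
\begin{equation}\label{eq_slice}
  \omega^+=\omega^+\circ[Q,\chi_+]S\qquad\text{on }V\times K^\circ .
\end{equation}
The commutator $[Q,\chi_+]$ is a smooth matrix function supported in
$\supp\chi_+\cap\supp\chi_-\subset\mathcal N$. The intermediate point
in (\ref{eq_slice}) is therefore confined to
$J(K)\cap\supp\chi_+\cap\supp\chi_-$, a compact subset of $W$. Thus
Theorem~\ref{thm_comp} applies to $\omega^+$ on $V\times W$ and
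$[Q,\chi_+]S$ on $W\times K^\circ$. It shows that $\omega^+$ has no
one-sided singularity over $V\times K^\circ$, a contradiction.

Points $(x,y;0,\eta)$ are excluded by exchanging the two variables and
using $Q^t$ with the transposed propagators. This proves
Theorem~\ref{thm_main}.\qed

\section{Outlook and conclusion}

Each feature of Theorem~\ref{thm_main} can be traced to one factor in
(\ref{eq_key}). The logarithm fixes the wave front set, the Dirac
operator contributes $\slashed{\xi}$, and the leading Hadamard
coefficient contributes the parallel transport. The fibres are
one-dimensional because only one scalar distribution occurs.

Of the state we have used only the field equations and (H1), (H2) on a
single Cauchy surface. Positivity and the anticommutation relations
played no further role. With the Klein-Gordon operator in place of $P$
and $Q$, and with $B=(uY+v)/4\pi^2$, the same steps give Radzikowski's
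formula for the wave front set of a scalar Hadamard state.

The method does not address the converse implication, from the wave
front set to the Hadamard form. Nor does it give the polarization of
the Feynman propagator on the diagonal, since there the source term of
the field equation prevents the move that separates the two points.

\end{document}
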